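# Plateau and stretched exponential tail for random walks on a critical percolation cluster on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jund, Jullien and Campbell concluded from simulations that a walker on a critical percolation cluster drawn on a sphere relaxes as $\exp[-(t/\tau)^{\beta_{RW}}]$, where $\beta_{RW}$ is the exponent of anomalous diffusion in flat space. We treat the problem rigorously for site percolation on a triangulated two-dimensional sphere, and obtain matching upper and lower bounds at all times beyond the microscopic one. The exponent $\beta_{RW}$ governs the initial decay, but the proposed law fails afterwards: the correlation tends to a plateau that stays positive in the thermodynamic limit. The approach to the plateau is a stretched exponential with exponent $\beta_\infty=\beta_{RW}/(3\beta_{RW}-1)$. It is produced by rare clusters shaped like labyrinths.

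---

Since Kohlrausch, and later Williams and Watts [1], the function $\exp[-(t/\tau)^{\beta}]$ has been the standard fit for slow relaxation in disordered matter. Campbell and coworkers [2] proposed a geometric origin for it, namely diffusion on a percolation fractal inside a closed space. Jund, Jullien and Campbell [3] tested this on spheres of dimensions 2 to 7, and Lemke and Campbell [4] on the hypercube. The evidence in these works is numerical.

Here we settle the question on the two-dimensional sphere, for the lattice version of the model. A stretched exponential does occur. It has to be measured from a nonzero plateau, and its exponent obeys a different scaling relation from the one proposed.

In flat space a walker on a critical cluster needs a time of order $\ell^{d_w}$ to travel a distance $\ell$, so its squared displacement grows with exponent $\beta_{RW}=2/d_w$ [5]. For the triangular lattice, Đanković, Markering, Miller and Yuan [6] recently constructed the scaling limit of the walk, building on [7]. They proved that $d_w=91/48+\zeta$, where $\zeta$ is the resistance exponent.

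On a sphere one studies $q(t)=\langle\cos\theta(t)\rangle$, where $\theta(t)$ is the angle between the positions at times $0$ and $t$. The claim of [3] is that $q(t)$ is exactly $\exp[-(t/\tau)^{\beta_{RW}}]$. Its long-time behavior depends on the probabilities of very atypical clusters, which a scaling limit does not supply.

A simple picture shows which clusters matter. Divide a sphere of size $L$ into $N=(L/\ell)^2$ cells. At a cost $e^{-O(N)}$ in probability, the largest cluster can be forced to wind through the cells one after another. Its mass and its resistance are then each $N$ times those of one cell, so it relaxes in a time $N^2\ell^{d_w}$. Minimizing $N+t/(N^2\ell^{d_w})$ gives $N\sim(t/L^{d_w})^{2/(6-d_w)}$. This is a rare-region argument of Lifshitz type, familiar from trapping, sparse networks and off-critical percolation [8]. The work below is to prove that these clusters contribute as claimed and that no others contribute more.

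Divide each face of a regular icosahedron inscribed in the unit sphere into $L^2$ equilateral triangles, and project radially. The resulting graph is locally the triangular lattice, except at twelve *corners* of degree five. Write $d$ for graph distance, $B(v,s)$ for its closed balls, and $\mathbf x(z)$ for the position of site $z$ on the sphere. Diameters refer to $d$ unless stated otherwise. Constants $c,C>0$ do not depend on $L$, on the scale or on the site, and $\asymp$ means equality up to such constants. Thus $|\mathbf x(z)-\mathbf x(z')|\asymp d(z,z')/L$.

Each site is open with probability $1/2$. Let $\mathcal C$ be the largest open cluster, with ties broken by any fixed rule; if no site is open, take a single site. The walker starts uniformly on $\mathcal C$ and crosses each edge of $\mathcal C$ at rate one. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of the graph Laplacian of $\mathcal C$, with eigenfunctions $\varphi_j$ orthonormal for the uniform probability. The weights $a_j=|\langle\mathbf x,\varphi_j\rangle|^2$ sum to one. The disorder-averaged correlation and the distribution of its modes are

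$$q_L(t)=\mathbb E\sum_{j\ge0}a_je^{-\lambda_jt},\qquad \sigma_L(\lambda)=\mathbb E\sum_{0<\lambda_j\le\lambda}a_j .$$

Three scales enter. The mass scale is $m(\ell)=\ell^2\alpha_1(\ell)$, where $\alpha_1(\ell)$ is the probability that a site of the triangular lattice is connected to distance $\ell$. The resistance scale $r(\ell)=\ell^{\zeta+o(1)}$ is the normalizing constant of [6], taken at $\lfloor\ell\rfloor$. The time scale is $\tau(\ell)=m(\ell)r(\ell)$. Put

$$N_\ell=(L/\ell)^2,\qquad T_\ell=N_\ell^2\,\tau(\ell),\qquad \Phi_L(t)=\inf_{1\le\ell\le L}\big(N_\ell+t/T_\ell\big).$$

**Theorem.** *There are $c,C,L_0$ such that for all $L\ge L_0$, $1\le\ell\le L$ and $t\ge0$,*

$$c/N_\ell\le 1-q_L(\tau(\ell))\le C/N_\ell,\tag{1}$$

$$c\le q_L(\infty)\le 1-c,\tag{2}$$

$$\sigma_L(c/T_\ell)\le Ce^{-cN_\ell},\qquad \sigma_L(C/T_\ell)\ge e^{-CN_\ell},\tag{3}$$

$$e^{-C\Phi_L(t)}\le q_L(t)-q_L(\infty)\le Ce^{-c\Phi_L(t)}.\tag{4}$$

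*Consequently, if $L\to\infty$ with $y=t/\tau(L)>0$ fixed, all limit points satisfy*

$$1-q(t)\asymp y^{\beta_{RW}}\qquad(y\le1),\tag{5}$$

$$e^{-Cy^{\beta_\infty}}\le q(t)-q(\infty)\le Ce^{-cy^{\beta_\infty}}\qquad(y\ge1),\tag{6}$$

*with constants independent of $y$, where*

$$\beta_\infty=\frac{2}{6-d_w}=\frac{\beta_{RW}}{3\beta_{RW}-1}.\tag{7}$$

The proof first establishes exponential moments for the mass, resistance and conductance of a single cell. From these we derive (3), (4), (1) and (2), in that order.

We use the Russo–Seymour–Welsh (RSW) estimates and the Harris and BK inequalities [9]. They give, uniformly on our graph, that for $s\le L/100$ the annulus $B(v,2s)\setminus B(v,s)$ has no open crossing with probability at least $c$. Near a corner, choose an intermediate circle at distance of order $s$ from the corner, cover it by boundedly many small balls of the flat lattice, and surround each by a closed circuit. For bounded $s$, simply close all the sites. Covering and iteration then give, for fixed $K$ and for $\varepsilon s\ge1$,

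$$\begin{aligned}&\mathbb P\big(\text{no open path of diameter}\ge s\text{ meets }B(v,Ks)\big)\ge c_K,\\ &\mathbb P\big(B(v,\varepsilon s)\leftrightarrow B(v,s)^c\big)\le C\varepsilon^c .\end{aligned}\tag{8}$$

We also use two results on the flat lattice. First, $m$ is regularly varying with index $91/48$, that is, $m(u\ell)/m(\ell)\to u^{91/48}$ for every $u>0$. This is the one-arm exponent together with its ratio limit theorem [10].

The second is Theorem 1.1 and Corollary 1.2 of [6]. Order the open and closed clusters of an $n\times n$ lattice rhombus $\Lambda_n$ by decreasing Euclidean diameter. Give the $k$-th cluster its effective resistance metric divided by $r(n)$, its counting measure divided by a normalization of order $m(n)$, and its planar embedding divided by $n$. For each $k$ this object converges in law, in the Gromov–Hausdorff–Prokhorov topology for spaces carrying a continuous map. The limit is a compact metric space, continuously mapped to the plane. Its measure has full support, and $3/4\le\zeta\le4/3$ [7].

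By RSW and BK, the number of clusters of $\Lambda_n$ whose diameter exceeds a fixed fraction of $n$ has a geometric tail, uniformly in $n$. Compactness of the limits and uniform continuity of their embeddings therefore give the following statement.

> **(P)** For each $\varepsilon>0$ there are $A,\rho,J$ such that, for every $n$, with probability at least $1-\varepsilon$ there are at most $J$ clusters of diameter $\ge n/30$ in $\Lambda_n$, and each of them:
>
> - has resistance diameter at most $Ar(n)$ and at least $m(n)/A$ sites;
> - has resistance at least $\rho r(n)$ between any two sites at distance $\ge n/30$;
> - is covered by $J$ sets of resistance diameter at most $\rho r(n)/16$.

The same convergence shows that $r$ is regularly varying. In coordinates where $\Lambda_n/n$ is the unit square $Q$, let

$$\phi(D)=(\operatorname{diam}D-\tfrac1{10})_+\,(\operatorname{dist}(D,Q^c)-\tfrac1{10})_+$$

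for compact planar sets $D$. Let $n'/n\to u\in(0,1)$. The clusters $D$ with $\phi(D/n')>0$ are the same in $\Lambda_{n'}$ and in $\Lambda_n$. Consider the averaged distribution of their resistance diameters, each cluster having weight $\phi(D/n')$. Its total weight is bounded below by RSW, and the geometric tail lets us truncate to finitely many clusters.

The convergence in $\Lambda_{n'}$ shows that this distribution, rescaled by $r(n')$, tends to a nonzero finite measure on $(0,\infty)$. The convergence in $\Lambda_n$ shows the same with $r(n)$ in place of $r(n')$. By convergence of types, $r(n')/r(n)$ has a positive finite limit depending only on $u$. So $r$ is regularly varying [11], necessarily with index $\zeta$, and $\tau$ is regularly varying with index $d_w<4$. Potter's bounds [11] give

$$r(s)/r(s')\ge c(s/s')^{1/2},\qquad m(s)/m(s')\ge c(s/s')^{1/2}\qquad(1\le s'\le s).\tag{9}$$

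We now define the cell variables. From here on, $s$ and $s'$ are powers of two not exceeding $L/1000$, and $N=N_s$. Fix a maximal set $V_s$ of sites with mutual distances greater than $s$. The balls $B(v,s)$, $v\in V_s$, cover the graph, and $|V_s|\asymp N$. For a set $D$, let $\mathcal A_s(D)$ be the set of $v\in V_s$ such that $B(v,s)$ meets $D$. The energy $\mathcal E_D(g)$ is the sum of $|g(z)-g(z')|^2$ over the edges of $D$. Effective resistance is a metric, it decreases when edges are added, and $|g(z)-g(z')|^2\le R_D(z,z')\,\mathcal E_D(g)$.

An *$s$-path* is an open self-avoiding path with diameter in $[s,2s]$. Every open self-avoiding path of diameter at least $s$ splits into consecutive $s$-paths: cut whenever the current piece reaches diameter $s$, and attach the remainder to the last piece.

The *blob* of an $s$-path $\pi$ is its component among the open sites within distance $10s$ of $\pi$. Its *weight* is the largest resistance between two sites of $\pi$, computed in the blob. A *packing* is a family of $s$-paths that are disjoint once the last site of each is deleted. For any site $v$ define:

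- $Z(v,s)$, the largest total weight of a packing of $s$-paths meeting $B(v,s)$;
- $M(v,s)$, the number of $z\in B(v,s)$ joined by an open path to distance $s$ from $z$;
- $\kappa(v,s)$, the least energy of a function on the open sites that equals $1$ on $B(v,s)$ and $0$ outside $B(v,2s)$;
- $Y(v,s)$, the smallest size of the blob of an $s$-path meeting $B(v,s)$, or $\infty$ if there is no such path.

All four depend only on the sites of $B(v,13s)$.

The conductances $\kappa$ allow us to smooth functions. Let $D$ be a set of open sites, and suppose that $F:D\to\mathbb R$ satisfies $|F(z)-F(z')|\le\Delta$ whenever $d(z,z')\le4s$, with $\Delta>0$. Then there is a function $g$ on $D$ with

$$|g-F|\le\Delta,\qquad \mathcal E_D(g)\le9\Delta^2\sum_{v\in\mathcal A_s(D)}\kappa(v,s).\tag{10}$$

To see this, let $\psi_v\in[0,1]$ be a minimizer for $\kappa(v,s)$, pick $z_v\in B(v,s)\cap D$, and set

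$$g(z)=\max\big\{F(z_v)-3\Delta(1-\psi_v(z)):\ v\in\mathcal A_s(D),\ d(v,z)\le3s\big\}.$$

Some admissible $v$ has $\psi_v(z)=1$, so $|g-F|\le\Delta$. A maximizing $v$ must then have $\psi_v(z)>0$. Hence $d(v,z)\le2s$, and $v$ is also admissible at any neighbor $z'$ of $z$. It follows that $g(z)-g(z')\le3\Delta(\psi_v(z)-\psi_v(z'))$, which gives (10).

The cell variables at different scales are related. For $s'\le s/16$,

$$\begin{aligned}Z(v,s)&\le{\sum}'Z(v',s'),& M(v,s)&\le{\sum}'M(v',s'),\\ \kappa(v,s)&\le C(s'/s)^2{\sum}'\kappa(v',s'),& Y(v,s)&\ge{\min}'\,Y(v',s').\end{aligned}\tag{11}$$

The prime restricts to those $v'\in V_{s'}\cap B(v,4s)$ for which $B(v',s')$ meets an open cluster of diameter at least $s$.

For $Z$, split a packing of $s$-paths into a packing of $s'$-paths and use the triangle inequality. The bounds for $M$ and $Y$ follow from the definitions. For $\kappa$, apply (10) at scale $s'$ with $F=d(v,\cdot)$ and $\Delta=4s'$, taking for $D$ the sites of $B(v,2s+1)$ in open clusters of diameter at least $s$. Truncate $(2s-\Delta-g)/(s-2\Delta)$ to $[0,1]$ and extend it by zero. On smaller clusters use constants.

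We next show that the four variables

$$Z(v,s)/r(s),\qquad M(v,s)/m(s),\qquad r(s)\kappa(v,s),\qquad m(s)/Y(v,s)\tag{12}$$

are tight, uniformly in $L$, $v$ and $s$. They are bounded when $s$ is bounded. Suppose first that no corner lies within $26s$ of $v$. Then $B(v,13s)$ is a lattice hexagon, which we place inside $\Lambda_{30s}$. For $M$ it suffices to note that $\mathbb EM\le Cm(s)$.

For $Z$ and $Y$, let $E$ be the event that some $s$-path meeting $B(v,s)$ has weight above $Ar(s)$ or a blob smaller than $m(s)/A$. Given the sites of $B(v,3s)$, this event is decreasing in the other sites. So is the event $E'$ that a closed circuit in $B(v,6s)\setminus B(v,4s)$ surrounds $v$. Harris' inequality and RSW give $\mathbb P(E)\le C\,\mathbb P(E\cap E')$. On $E'$ each such blob is an entire cluster of $\Lambda_{30s}$, so (P) makes $\mathbb P(E)$ small for large $A$. The maximal number of paths in a packing has a geometric tail, by (8) and BK. This proves tightness for $Z$ and $Y$.

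For $\kappa$ we use a covering argument of the kind standard for resistance metrics [12]. Take a cluster as in (P) that crosses the annulus, and write $r=r(30s)$. In each covering set that meets $B(v,s)$ choose a site $z_i\in B(v,s)$. In each one that meets $B(v,2s)^c$ choose a site $z'_j\notin B(v,2s)$.

Let $u_{ij}$ be the potential equal to $1$ at $z_i$ and $0$ at $z_j'$. Its energy is at most $1/(\rho r)$, so it varies by at most $1/4$ on each covering set. Thus $\max_i\min_ju_{ij}$ is at least $3/4$ on $B(v,s)$, is at most $1/4$ outside $B(v,2s)$, and has energy at most $J^2/(\rho r)$. Rescaling, truncating and summing over clusters gives $\kappa\le4J^3/(\rho r)$.

Suppose now that a corner $o$ lies within $26s$ of $v$. By (8) we can fix a large power of two $b$ so that, with $s'=s/b$ and with probability at least $1-\varepsilon$, no open cluster of diameter $\ge s$ meets $B(o,30s')$. On this event (11) involves at most $Cb^2$ cells, all of the flat kind just treated. Tightness of (12) follows.

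The key step is that tightness improves itself. Let $X(v,s)$ be any one of the first three variables in (12). We claim that for every $\lambda>0$ there is $C_\lambda\ge1$ such that

$$\mathbb E\exp\Big(\lambda\sum_{v\in S}X(v,s)\Big)\le C_\lambda^{|S|}\qquad\text{for every set }S\subset V_s.\tag{13}$$

For the mass, bounds of this kind are known [13]. For resistances, [6] obtains superpolynomial tails.

Any $V_s$ splits into a bounded number $k$ of classes within which the cell variables are independent. After normalization, the coefficients in (11) with $s'=s/b$ tend to $b^{-\zeta}$, $b^{-91/48}$ and $Cb^{\zeta-2}$ as $s\to\infty$. We can therefore fix $b$ and $s_1\ge b$ so that they are at most $1/(2k)$ for $s\ge s_1$. Let $n$ bound the number of terms in (11), and put $U(s,\lambda)=\sup_{L,v}\mathbb Ee^{\lambda X(v,s)}$. Hölder's inequality over the $k$ classes gives

$$U(s,\lambda)\le U(s/b,\lambda/2)^n\qquad(s\ge s_1).\tag{14}$$

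If $U(s/b,\lambda)\le2$, then the Cauchy–Schwarz inequality gives, for any $A$,

$$U(s/b,\lambda/2)\le e^{\lambda A/2}+\big(2\sup\mathbb P(X>A)\big)^{1/2}.$$

By tightness we can choose $A$, and then $\lambda=\lambda_*>0$, so that the right side is at most $2^{1/n}$. We also take $\lambda_*$ small enough that $U(s,\lambda_*)\le2$ for $s<s_1$, where $X$ is bounded. Induction on $s$ in (14) now gives $U(s,\lambda_*)\le2$ at all scales. Applying (14) repeatedly doubles $\lambda$, so $\sup_sU(s,\lambda)<\infty$ for every $\lambda$. One more use of Hölder's inequality proves (13).

Two consequences will be used. First, for every $K$ there is $A$ such that

$$\mathbb P\Big(\sum_{v\in V_s}X(v,s)>AN\Big)\le e^{-KN}.\tag{15}$$

Second, for $u\ge1$ and any $\lambda>0$, outside an event of probability at most $C'_\lambda Ne^{-\lambda u}$,

$$Z(v,s')\le u\,r(s)\quad\text{and}\quad M(v,s')\le u\,m(s)\qquad\text{for all }s'\le s,\ v\in V_{s'}.\tag{16}$$

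Indeed, at $s'=2^{-j}s$ there are at most $C4^jN$ cells. By (9) and (13), each violates (16) with probability at most a constant times $\exp(-(\lambda+1)u2^{j/2})$, and the sum over $j$ converges.

Every site of a cluster of diameter at least $2s'$ is joined to distance $s'$. Hence (16) implies, for $w\ge2$:

$$\text{every open cluster of diameter}\le ws\text{ has at most }Cw^2u\,m(s)\text{ sites}.\tag{17}$$

It is enough to prove (1) and (3) for $\ell=s$ with $N\ge N_0$, where $N_0$ is a large constant. Any $\ell\in[1,L]$ is within a bounded factor of such an $s$ once $L\ge L_0$. Moreover $\tau$ is regularly varying, and $1-q_L$ is increasing and concave.

We begin with the upper bound in (3). For any $g$ on $\mathcal C$,

$$\operatorname{Var}g=\frac1{2|\mathcal C|^2}\sum_{z,z'}|g(z)-g(z')|^2\le R_{\max}\,\mathcal E_{\mathcal C}(g),$$

where $R_{\max}$ is the resistance diameter of $\mathcal C$. Therefore

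$$\lambda_1\ge1/(|\mathcal C|\,R_{\max}).\tag{18}$$

With probability at least $1-Ce^{-N}$, the sums in (15) are at most $AN$ and (16) holds with $u=N$.

On this event, join two sites of $\mathcal C$ by an open self-avoiding path. If its diameter is at least $s$, split it into $s$-paths; the resistance is then at most $\sum_{V_s}Z(v,s)\le ANr(s)$. Otherwise it is an $s'$-path for some $s'<s$, and (16) bounds the resistance by $Nr(s)$. Likewise $|\mathcal C|\le\sum_{V_s}M(v,s)\le ANm(s)$ if $\mathcal C$ has diameter at least $2s$, and (17) gives $|\mathcal C|\le CNm(s)$ otherwise. So $\lambda_1>c/T_s$ on this event, which proves the upper bound.

For the lower bound in (3) we build the labyrinth. Take lattice coordinates $(z_1,z_2)$ in a rhombus of side $L/4$, placed inside one face at distance at least $L/8$ from its edges. Let $a=30s$ and $n=\lfloor L/(4a)\rfloor$, so that $n^2\asymp N$. Let $\Gamma$ be the serpentine line made of the rows $[0,na]\times\{ja\}$, $1\le j\le n$, joined alternately at their right and left ends. The *corridor* $\mathcal K$ consists of the sites within sup-norm distance $10s$ of $\Gamma$.

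Mark points along $\Gamma$ at spacing $3s$. Let $O$ be the event that, for each marked point $u$:

- an open circuit in $B(u,3s)\setminus B(u,2s)$ surrounds $u$;
- at least $c_1m(s)$ sites of $B(u,s)$ are joined by open paths to distance $3s$ from $u$.

The number of such sites has mean at least $cm(s)$ and is at most $M(u,s)$, whose second moment is at most $Cm(s)^2$. So for small $c_1$ each requirement has probability at least $c$, by RSW and the Paley–Zygmund inequality. All are increasing, and therefore $\mathbb P(O)\ge e^{-CN}$.

Consecutive circuits have overlapping interiors and cannot be nested, so they meet. The balls $B(u,s)$ are disjoint, and the sites counted in them are attached to the circuits. Thus on $O$ some open cluster has at least $c_2Nm(s)$ sites.

Let $W$ be the event that $M(v,s)=0$ for every $v\in V_s$ with $B(v,s)\not\subset\mathcal K$. By (8) and Harris' inequality, $\mathbb P(W)\ge e^{-CN}$. On $W$, every open cluster of diameter at least $2s$ lies in $\mathcal K$. The event $O$ involves only sites within $3s$ of $\Gamma$, and $W$ only sites farther than $7s$ from $\Gamma$. They are independent, so $\mathbb P(O\cap W)\ge e^{-K_0N}$ for a constant $K_0$.

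We require three more properties. For suitable constants $A,\varepsilon>0$ and large $N_0$, each fails with probability at most $e^{-(K_0+1)N}$.

1. Every open cluster of diameter less than $2s$ has fewer than $c_2Nm(s)$ sites. This is (17), with $u$ a small multiple of $N$ and $\lambda$ large.
2. $\sum_{V_s}\kappa(v,s)\le AN/r(s)$. This is (15).
3. $\sum_SM(v,s)\le\frac12c_2Nm(s)$ for every $S\subset V_s$ with $|S|\le\varepsilon N$. By (13) the failure probability is at most $2^{CN}C_\lambda^{\varepsilon N}e^{-\lambda c_2N/2}$. Choose $\lambda$ large and then $\varepsilon$ small.

With probability at least $\frac12e^{-K_0N}$, these hold together with $O$ and $W$. In that case $|\mathcal C|\ge c_2Nm(s)$, the diameter of $\mathcal C$ is at least $2s$, and $\mathcal C\subset\mathcal K$.

We show that such a cluster has slow modes that are visible in $\cos\theta$. Let $h=z_2/(na)$ be the height, and let $\bar h$ be its mean over $\mathcal C$. A horizontal strip of width $\delta$ in $h$ meets $\mathcal K$ in a set covered by $C(\delta n+1)n$ of the balls $B(v,s)$, $v\in V_s$. For a small constant $\delta$, property 3 shows that the strip contains at most half of $\mathcal C$. Hence $\operatorname{Var}h\ge\delta^2/8$.

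Let $\mathbf e$ be a unit normal to the plane through the center of the sphere and the line $\{h=\bar h\}$ of the face, and let $f=\mathbf e\cdot\mathbf x$. On the face, before projection, the $\mathbf e$-coordinate is a constant multiple of $h-\bar h$. With the right sign of $\mathbf e$ this constant is at least $c$, because $na\asymp L$ and the plane of the face stays away from the center. Radial projection multiplies the coordinate by a factor of at least one. Therefore

$$\operatorname{Cov}(f,h)\ge c\operatorname{Var}h\ge c_3>0.$$

For $z\in\mathcal C$, let $F(z)$ be the arclength coordinate of a point of $\Gamma$ nearest to $z$ in sup-norm, divided by the length of $\Gamma$. Then $|F-h|\le C/n$. If $d(z,z')\le4s$, the corresponding points of $\Gamma$ are within $24s<a$ of each other in sup-norm. They thus lie on the same segment or on adjacent segments, and $|F(z)-F(z')|\le C/N$. By (10) and property 2 there is a function $g$ with

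$$|g-h|\le\frac Cn,\qquad \frac{\mathcal E_{\mathcal C}(g)}{|\mathcal C|}\le\frac{C}{N^2}\cdot\frac{AN}{r(s)}\cdot\frac1{c_2Nm(s)}=:\Lambda_0\asymp\frac1{T_s}.$$

For large $N_0$ we have $\operatorname{Cov}(f,g)\ge c_3/2$ and $\operatorname{Var}g\le1$.

Expand $f$ and $g$ in the $\varphi_j$. The coefficients satisfy $f_j^2\le a_j$ and $\sum_j\lambda_jg_j^2\le\Lambda_0$. Splitting the covariance at a level $\Lambda$ gives

$$\frac{c_3}2\le\sum_{j\ge1}f_jg_j\le\Big(\sum_{0<\lambda_j\le\Lambda}a_j\Big)^{1/2}+\Big(\frac{\Lambda_0}\Lambda\Big)^{1/2}.$$

With $\Lambda=16\Lambda_0/c_3^2$, the modes below $\Lambda$ carry weight at least $c_3^2/16$. So $\sigma_L(C/T_s)\ge\frac1{32}c_3^2e^{-K_0N}$, and (3) is proved.

To pass from modes to times, note that for every $\lambda>0$

$$e^{-\lambda t}\sigma_L(\lambda)\le q_L(t)-q_L(\infty)\le\sigma_L(\lambda)+e^{-\lambda t}.$$

Taking $\lambda=C/T_\ell$ and optimizing over $\ell$ gives the lower bound in (4). For the upper bound, run through $\ell=L,L/2,L/4,\dots\ge1$ and stop at the first value with $N_\ell T_\ell\ge t$. There $\Phi_L(t)\le2N_\ell$.

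- If $\ell=L$, the bound is trivial.
- If $\ell<L$, then $t/T_{2\ell}>N_{2\ell}=N_\ell/4$, and the choice $\lambda=c/T_{2\ell}$ gives the bound.
- If we never stop, the last value of $\ell$ shows that $\Phi_L(t)\le Ct/L^4$. Since $R_{\max}\le|\mathcal C|\le CL^2$, (18) gives $\lambda_1\ge c/L^4$ in every sample, which suffices.

This proves (4).

We turn to the short times, where typical samples dominate. Define

$$I(t)=\min_{\mathbf g:\,\mathcal C\to\mathbb R^3}\frac1{|\mathcal C|}\Big(\sum_{z\in\mathcal C}|\mathbf x(z)-\mathbf g(z)|^2+t\,\mathcal E_{\mathcal C}(\mathbf g)\Big)=\sum_ja_j\frac{\lambda_jt}{1+\lambda_jt}.$$

Then $\mathbb EI(t)\le1-q_L(t)\le2\,\mathbb EI(t)$, and $0\le I\le1$. It suffices to show that $I(\tau(s))\asymp1/N$ outside an event of probability $C/N$.

Call $v\in V_s$ *good* if $Z(v',s)\le Ar(s)$ and $Y(v',s)\ge m(s)/A$ for all $v'\in V_s\cap B(v,101s)$. This is a finite-range condition, and by tightness its probability tends uniformly to one as $A\to\infty$.

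Declare points of $V_s$ adjacent when they are within $3s$. The degrees are bounded, so there are at most $NC^k$ connected subsets of size $k$. Fix $A$ large, and sum over these subsets using (13) and finite-range independence. Outside an event of probability $C/N$, every connected $S\subset V_s$ with $|S|\ge\ln N$ then has at least half of its points good, and

$$\sum_SM(v,s)\le A|S|\,m(s),\qquad\sum_S\kappa(v,s)\le A|S|/r(s).\tag{19}$$

Let $D$ be an open cluster of diameter at least $sN^{1/16}$. The set $\mathcal A_s(D)$ is connected and has more than $\ln N$ points. Each good point in it provides a blob of at least $m(s)/A$ sites of $D$, and these blobs have bounded overlap. Together with (19), this gives

$$|D|\asymp m(s)\,|\mathcal A_s(D)|.\tag{20}$$

The largest cluster is of this kind. A face contains $cN^{1/2}$ disjoint rhombi of side of order $sN^{1/4}$, each crossed with probability at least $c$. So, except with probability $C/N$, some cluster has at least $cN^{1/4}m(s)$ sites, by (20). By (17) with $u=w=N^{1/16}$, and again except with probability $C/N$, clusters of diameter below $sN^{1/16}$ have at most $CN^{3/16}m(s)$ sites. Hence (19) and (20) apply to $\mathcal C$.

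Apply (10) to each coordinate of $\mathbf x$, with $\Delta=Cs/L$. By (19) and (20), the resulting $\mathbf g$ shows that $I(\tau(s))\le C/N$.

Conversely, take a good $v\in\mathcal A_s(\mathcal C)$ and an open self-avoiding path from $B(v,s)$ to its first site at distance $60s$ from $v$. Split it into $s$-paths. The blobs of the first and last pieces each have at least $m(s)/A$ sites, and they are at least $35s$ apart.

Let $z$ lie in the first blob and $z'$ in the second. They are joined by an open self-avoiding path inside $B(v,100s)$. Splitting that path shows that their resistance in $\mathcal C_v=\mathcal C\cap B(v,110s)$ is at most $CAr(s)$. For every $\mathbf g$, therefore,

$$\frac cN\le|\mathbf x(z)-\mathbf x(z')|^2\le3|\mathbf x(z)-\mathbf g(z)|^2+3|\mathbf x(z')-\mathbf g(z')|^2+Cr(s)\,\mathcal E_{\mathcal C_v}(\mathbf g).$$

Average over $z$ and $z'$, multiply by $m(s)$, and sum over the good $v$. The sets $\mathcal C_v$ have bounded overlap, so (20) gives $I(\tau(s))\ge c/N$. This proves (1).

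The plateau is now immediate. Its height $q_L(\infty)=\mathbb Ea_0$ is the mean squared length of the center of mass of $\mathcal C$. By (8), for a small fixed $\varepsilon$, with probability at least $c$ no open cluster has diameter $\varepsilon L$ or more. Then $\mathcal C$ lies in a cap of angular radius $\pi/3$, and $a_0\ge1/4$. The upper bound in (2) follows from (1) with $\ell=L$.

Finally, (5) follows from (1) with $\ell=y^{1/d_w}L$, by regular variation. For (6), write $u=L/\ell$. The infimum defining $\Phi_L(y\tau(L))$ may be restricted to $u^2\le1+y$, and regular variation is uniform on this range [11]. Hence

$$\Phi_L(y\tau(L))\longrightarrow\inf_{u\ge1}\big(u^2+y\,u^{-(4-d_w)}\big)\asymp y^{2/(6-d_w)}\qquad(y\ge1).$$

This completes the proof of the theorem. ∎

The rigorous range of $\zeta$ gives $96/161\le\beta_\infty\le96/133$, so the tail is strictly stretched. Grassberger's numerical value $\zeta=0.9826(8)$ [14] gives

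$$\beta_{RW}\approx0.695,\qquad\beta_\infty\approx0.641.$$

By (7), the two exponents coincide only if $d_w=3$. The numerical value $d_w\approx2.878$ excludes this, although the rigorous range does not. The failure of the law of [3] does not rest on this point, since (2) rules out decay to zero whatever the exponent. For finite $L$, (4) also describes the end of the stretched regime. At $t\asymp L^6$ the optimal corridor narrows to the lattice spacing, and for later times $\Phi_L(t)\asymp t/L^4$.

Two limitations should be stated. We use a triangular grid rather than the overlapping disks of [3], because the result of [6] is known for that lattice. We also prove nothing above two dimensions. In dimension $n<6$ the opening picture, with $N=(L/\ell)^n$, suggests a plateau and $\beta_\infty=n/(3n-d_w)$; this is a conjecture.

The result bears on the proposal of [2,3] that a Kohlrausch exponent measures the fractal geometry of the accessible space. In this model it does, but in two different ways. At short times the walker does not feel that the space is closed, and the exponent is that of flat space, as [3] anticipated. At long times the average is dominated by rare clusters, and the volume of the space decides how long a labyrinth can be packed into it. An exponent fitted to the tail must therefore be converted into a walk dimension through (7), rather than through $\beta=2/d_w$.

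To summarize, relaxation on a critical percolation cluster on the triangulated sphere starts with exponent $\beta_{RW}$, stops at a positive plateau, and approaches that plateau as a stretched exponential with exponent $\beta_{RW}/(3\beta_{RW}-1)$.

---

[1] R. Kohlrausch, Pogg. Ann. Phys. Chem. **91**, 179 (1854); G. Williams and D. C. Watts, Trans. Faraday Soc. **66**, 80 (1970).

[2] I. A. Campbell, J. M. Flesselles, R. Jullien and R. Botet, J. Phys. C **20**, L47 (1987).

[3] P. Jund, R. Jullien and I. A. Campbell, Phys. Rev. E **63**, 036131 (2001); arXiv:cond-mat/0011494.

[4] N. Lemke and I. A. Campbell, arXiv:1106.3109.

[5] S. Alexander and R. Orbach, J. Phys. Lett. **43**, L625 (1982); Y. Gefen, A. Aharony and S. Alexander, Phys. Rev. Lett. **50**, 77 (1983).

[6] I. Đanković, M. Markering, J. Miller and Y. Yuan, *The scaling limit of random walk and the intrinsic metric on planar critical percolation*, arXiv:2604.14122.

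[7] J. Miller and Y. Yuan, *Existence and uniqueness of the canonical Brownian motion in non-simple conformal loop ensemble gaskets*, arXiv:2512.04807.

[8] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964); P. Grassberger and I. Procaccia, J. Chem. Phys. **77**, 6281 (1982); A. J. Bray and G. J. Rodgers, Phys. Rev. B **38**, 11461 (1988); W. Kirsch and P. Müller, arXiv:math-ph/0407047.

[9] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[10] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002); C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).

[11] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Chap. 1.

[12] J. Kigami, Mem. Amer. Math. Soc. **216**, no. 1015 (2012).

[13] C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Random Struct. Algorithms **15**, 368 (1999); D. Kiss, arXiv:1404.2118.

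[14] P. Grassberger, Physica A **262**, 251 (1999).
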